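\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exhaustivity ranks of Maharam algebras]{The exhaustivity ranks of infinite Maharam algebras are the ordinals $\omega^{\omega^\alpha}$ of countable cofinality}
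\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an ordinal is the exhaustivity rank of an infinite Maharam algebra if and only if it has the form $\omega^{\omega^\alpha}$ and has countable cofinality. In particular, there are Maharam algebras of arbitrarily large uncountable rank, which settles Fremlin's problem of how large the rank can be. The examples come from a transfinite version of Talagrand's exhaustive submeasure. As an application, we find that the rank of Talagrand's own algebra is $\omega^\omega$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1947, Maharam \cite{Maharam} asked whether a complete Boolean algebra which carries a strictly positive continuous submeasure must be a measure algebra. Algebras with such a submeasure are now known as {\em Maharam algebras}. Kalton and Roberts \cite{KaltonRoberts} proved that a Maharam algebra is a measure algebra exactly when its submeasure is uniformly exhaustive. Building on work of Roberts \cite{Roberts} and Farah \cite{Farah}, Talagrand \cite{Talagrand} constructed an exhaustive submeasure which is not uniformly exhaustive, and so answered Maharam's question in the negative.

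Fremlin \cite[\S 539]{Fremlin5} proposed to classify Maharam algebras by an ordinal invariant, the {\em exhaustivity rank}, which measures the failure of uniform exhaustivity. Infinite measure algebras have rank $\omega$. Fremlin showed that every other infinite Maharam algebra has rank at least $\omega^\omega$, and that Talagrand's algebra has rank at most $\omega^{\omega^2}$ (see the introduction of \cite{PV}). He also raised the problem of how large the rank can be \cite[539Z]{Fremlin5}. In 2018, Perovi\'c and Veli\v ckovi\'c \cite{PV} combined Talagrand's construction with Schreier families, and obtained separable Maharam algebras whose ranks are unbounded in $\omega_1$. They gave lower and upper estimates for these ranks. As far as we know, the literature contains neither an example of uncountable rank nor the exact rank of any Maharam algebra that is not a measure algebra.

Here we determine all possible values. The ranks of the infinite Maharam algebras are exactly the ordinals $\omega^{\omega^\alpha}$ where $\alpha$ is zero, a successor, or a limit of cofinality $\omega$. The ranks of the separable ones are exactly those with $\alpha<\omega_1$. We also close the gap between Fremlin's two estimates for Talagrand's algebra, by showing that its rank is $\omega^\omega$.

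Our examples live on the clopen algebra of $\{0,1\}^\Lambda$, for an arbitrary ordinal $\Lambda$. From Talagrand we take the plan of the construction: a downward recursion through finitely many levels, slowly varying weights, and a limit along an ultrafilter. The sets which are declared small are variants of the thin sets of Roberts and Farah. The proofs of exhaustivity in \cite{Talagrand,PV} use that only finitely many coordinates precede a given one, which fails for $\Lambda>\omega$. We work instead with conditional submeasures satisfying a splitting inequality. The construction is self-contained, and in particular does not assume Talagrand's theorem.

Section \ref{S:2} contains the definition of the rank and some tools for estimating it. In Section \ref{S:3}, we show that only the ordinals listed above can occur, and in Section \ref{S:4}, that all of them do. Section \ref{S:5} deals with Talagrand's algebra.

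\section{Exhaustivity ranks}\label{S:2}

In this section, we fix our terminology and collect the estimates for ranks which are used later.

A {\em submeasure} on a Boolean algebra $\fB$ is a monotone and subadditive function $\nu:\fB\to[0,\infty)$ with $\nu(0)=0$. It is {\em exhaustive} if $\nu(a_n)\to0$ for every disjoint sequence $(a_n)$. It is {\em uniformly exhaustive} if, for every $\eps>0$, the disjoint families of elements of submeasure greater than $\eps$ have bounded finite size. A {\em Maharam submeasure} is a strictly positive submeasure on a complete Boolean algebra such that $\nu(a_n)\to0$ whenever $a_n\downarrow0$. The algebra is then a Maharam algebra, and its {\em density} is the density character of the metric $\nu(a\triangle b)$.

We use the following standard facts \cite[\S\S 392--393]{Fremlin3}. A Maharam submeasure is exhaustive, so disjoint families of nonzero elements are countable. Any two Maharam submeasures on the same algebra give uniformly equivalent metrics. If $\nu$ is an exhaustive submeasure on $\fB$, then the metric completion of $\fB/\{\nu=0\}$ is a Maharam algebra, on which $\nu$ induces a Maharam submeasure. We call it the {\em completion} of $(\fB,\nu)$.

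A {\em tree} is a nonempty set of finite sequences which is closed under initial segments. In a well-founded tree, the rank of a sequence $s$ is
$$o(s)\ =\ \sup\{o(t)+1\,:\, t\text{ is an immediate extension of }s\},$$
and the rank of the tree is $o(\emptyset)$. If a tree carries an ordinal valued function $f$ which strictly decreases under extension, then it is well-founded and has rank at most $f(\emptyset)$. We write $\oplus$ for the natural sum of ordinals. It is strictly increasing in each variable, and the ordinals below a power of $\omega$ are closed under it.

\begin{defi}
Let $\nu$ be an exhaustive submeasure on $\fB$, $a\in\fB$, and $\eps>0$. We denote by $r_\eps(a)$ the rank of the tree of finite disjoint sequences $(a_i)$ with $a_i\le a$ and $\nu(a_i)>\eps$. Thus
\begin{equation}\label{E:rec}
r_\eps(a)\ =\ \sup\{r_\eps(a\setminus b)+1\,:\, b\le a,\ \nu(b)>\eps\}.
\end{equation}
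We put $r_\eps(\fB)=r_\eps(1)$. The {\em exhaustivity rank} is $\rk(\fB)=\sup_{\eps>0}r_\eps(\fB)$.
\end{defi}

A submeasure is exhaustive precisely when all these trees are well-founded. The ordinal $r_\eps(a)$ is nondecreasing in $a$ and nonincreasing in $\eps$. For a Maharam algebra, the rank does not depend on the choice of the Maharam submeasure. Estimates of the following kind go back to \cite[\S 539]{Fremlin5}.

\begin{lem}\label{L:basic}
Let $\nu$ be an exhaustive submeasure on $\fB$, and let $\eps,\eps'>0$.
\begin{enumerate}
\item If $a\wedge b=0$, then $r_\eps(a\vee b)\ge r_\eps(a)+r_\eps(b)$.
\item We have $r_{\eps+\eps'}(a\vee b)\le r_\eps(a)\oplus r_{\eps'}(b)$. In particular, $r_{2\eps}(b)\le r_\eps(a)$ whenever $\nu(b\setminus a)\le\eps$.
\item Let $L\in\N$. Consider the tree of finite sequences $(a_i)$ such that $\nu(a_i)>L\eps$ and any $L+1$ terms have meet $0$. It is well-founded, and its rank is at most the natural sum of $L$ copies of $r_\eps(\fB)$.
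\item If $\fA$ is the completion of $(\fB,\nu)$, then $r_{2\eps}(\fA)\le r_\eps(\fB)\le r_\eps(\fA)$. Hence $\rk(\fA)=\rk(\fB)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{E:rec} by induction on $r_\eps(b)$.

(2) To a disjoint sequence with join $u$, assign $r_\eps(a\setminus u)\oplus r_{\eps'}(b\setminus u)$. If $c\le a\vee b$ and $\nu(c)>\eps+\eps'$, then $\nu(c\wedge a)>\eps$ or $\nu(c\wedge b)>\eps'$. So the assigned ordinal drops when $c$ is appended. For the last statement, note that $r_\eps(b\setminus a)=0$.

(3) Given a sequence in the tree, let $u_j$ be the join of all meets of $j$ of its terms, with $u_0=1$. Assign to the sequence the ordinal $\bigoplus_{j=1}^L r_\eps(1\setminus u_j)$. A new term $a$ is disjoint from $u_L$, so it is the join of the pieces $a\wedge(u_{j-1}\setminus u_j)$, $1\le j\le L$. Appending $a$ enlarges $u_j$ by the $j$th piece. One of the pieces has submeasure greater than $\eps$, so the ordinal drops.

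(4) The second inequality is clear. For the first, choose for each $a\in\fA$ and $i\in\N$ an element $d(a,i)\in\fB$ whose image is within $2^{-i}\eps$ of $a$. Given a disjoint sequence $(a_i)$ in $\fA$ with $\nu(a_i)>2\eps$, put $d_i=d(a_i,i)$ and $d_i'=d_i\setminus\bigvee_{j<i}d_j$. In $\fA$ we have $a_i\setminus d'_i\le\bigvee_{j\le i}(a_j\triangle d_j)$, so $\nu(d'_i)>\eps$. The map $(a_i)\mapsto(d'_i)$ preserves lengths and extensions, which gives the inequality.
\end{proof}

The next lemma is the source of our upper bounds in Sections \ref{S:4} and \ref{S:5}.

\begin{lem}[The counting lemma]\label{L:count}
Let $C$ be a nonempty set of ordinals with no largest element, and let $\fB$ be the union of an increasing family $(\fB_\xi)_{\xi\in C}$ of subalgebras. Let $\nu$ be a submeasure on $\fB$, $\eps>0$, $N\in\N$, and let $\rho$ be an ordinal. Suppose that, for $\xi<\eta$ in $C$, certain elements of $\fB$ are called $(\xi,\eta)$-bad, and that the following hold.
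\begin{enumerate}
\item[(a)] If $\xi_0<\cdots<\xi_N$ are in $C$ and $\nu(a)>\eps$, then $a$ is $(\xi_{j-1},\xi_j)$-bad for some $j$.
\item[(b)] For $\xi\in C$, let $\cH_\xi$ be the tree of all sequences $((a_i,\eta_i))_{i=1}^n$ such that $\xi<\eta_1<\cdots<\eta_n$ are in $C$, the $a_i$ are disjoint, $a_i$ is $(\xi,\eta_i)$-bad, and $a_i\in\fB_{\eta_{i+1}}$ for $i<n$. Then $\cH_\xi$ is well-founded and has rank less than $\rho$.
\end{enumerate}
Then the tree which defines $r_\eps(\fB)$ is well-founded, and its rank is less than $\rho^N$.
\end{lem}

\begin{proof}
By recursion on the length, we attach to each sequence $\sigma$ in that tree ordinals $\xi_0<\cdots<\xi_N$ in $C$ and sequences $h_j\in\cH_{\xi_{j-1}}$, $1\le j\le N$. We require that, for every pair $(a,\eta)$ occurring in $h_j$, the element $a$ is a term of $\sigma$, $a\in\fB_{\xi_j}$, and $\eta<\xi_j$.

For $\sigma=\emptyset$, the $\xi_j$ are arbitrary and the $h_j$ are empty. Suppose that $\sigma$ is extended by $a$, and choose $j$ as in (a). Keep $\xi_i$ and $h_i$ for $i<j$. Append $(a,\xi_j)$ to $h_j$; by our requirement, the result is in $\cH_{\xi_{j-1}}$. Then replace $\xi_j,\ldots,\xi_N$ by elements $\xi_j'<\cdots<\xi_N'$ of $C$ with $\xi'_j>\xi_j$ and $a\in\fB_{\xi'_j}$, and let $h_i$ be empty for $i>j$. The requirement is preserved.

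Let $o_j<\rho$ be the rank of $h_j$ in $\cH_{\xi_{j-1}}$. At each extension, $(o_1,\ldots,o_N)$ decreases lexicographically. The lexicographic order on such tuples has type $\rho^N$, and the lemma follows.
\end{proof}

\section{Multiplicative indecomposability of the rank}\label{S:3}

In this section, we prove the necessity part of our result. It extends Fremlin's theorem that no rank lies strictly between $\omega$ and $\omega^\omega$.

\begin{lem}[The squaring lemma]\label{L:square}
Let $\nu$ be a Maharam submeasure on $\fA$, and let $\beta$ be a power of $\omega$. If $r_\eps(\fA)\ge\beta$ for some $\eps>0$, then $r_\theta(\fA)\ge\beta^2$ for some $\theta>0$.
\end{lem}

\begin{proof}
Let $I$ be the set of all $b\in\fA$ such that $r_\theta(b)<\beta$ for every $\theta>0$. By Lemma \ref{L:basic}(2), $I$ is an ideal, and $b\in I$ provided that
\begin{equation}\label{E:approx}
\text{for every $\theta>0$ there is an $a$ with }\nu(b\setminus a)\le\theta\text{ and }r_\theta(a)<\beta.
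\end{equation}
Let $e$ be the join of a maximal disjoint family of nonzero elements of $I$. This family is countable, so $e$ satisfies \eqref{E:approx} and belongs to $I$. Put $c=1\setminus e$. No nonzero element below $c$ is in $I$. Moreover, $\beta\le r_{\eps/2}(e)\oplus r_{\eps/2}(c)$, and so $r_{\eps/2}(c)\ge\beta$.

We claim that there is a $\theta>0$ such that
\begin{equation}\label{E:unif}
r_\theta(a)\ \ge\ \beta\quad\text{whenever }a\le c\text{ and }\nu(a)>\eps/2.
\end{equation}
Otherwise, choose $a_n\le c$ with $\nu(a_n)>\eps/2$ and $r_{2^{-n}}(a_n)<\beta$, and put $b=\bigwedge_k\bigvee_{n\ge k}a_n$. Then $b\le c$, and $\nu(b)\ge\eps/2$ by continuity. Given $\theta>0$, choose $k$ with $2^{1-k}\le\theta$, and then $l$ so large that $a=\bigvee_{n=k}^l a_n$ satisfies $\nu(b\setminus a)\le\theta$. We have $r_\theta(a)\le\bigoplus_{n=k}^l r_{2^{-n}}(a_n)<\beta$. Hence $b\in I$ by \eqref{E:approx}, which is a contradiction.

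For $\theta$ as in \eqref{E:unif}, we show by induction on $r_{\eps/2}(a)$ that $r_\theta(a)\ge\beta\cdot r_{\eps/2}(a)$ for all $a\le c$. If $b\le a$ and $\nu(b)>\eps/2$, then Lemma \ref{L:basic}(1) and the inductive hypothesis give
$$r_\theta(a)\ \ge\ r_\theta(a\setminus b)+r_\theta(b)\ \ge\ \beta\cdot\big(r_{\eps/2}(a\setminus b)+1\big),$$
and we take the supremum over $b$. For $a=c$ we obtain $r_\theta(\fA)\ge\beta^2$.
\end{proof}

\begin{thm}\label{T:form}
Let $\fA$ be an infinite Maharam algebra. Then $\rk(\fA)=\omega^{\omega^\alpha}$ for some ordinal $\alpha$, and $r_\eps(\fA)<\rk(\fA)$ for every $\eps>0$. In particular, $\rk(\fA)$ has cofinality $\omega$.
\end{thm}

\begin{proof}
Since $\fA$ has arbitrarily long disjoint sequences of nonzero elements, $\rk(\fA)\ge\omega$. If every $r_\eps(\fA)$ is finite, the theorem holds with $\alpha=0$.

Otherwise, for each small $\eps$ there is a $\gamma\ge1$ with $\omega^\gamma\le r_\eps(\fA)<\omega^{\gamma+1}\le\omega^{\gamma\cdot2}$. Two applications of Lemma \ref{L:square} give a $\theta$ with
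$$r_\theta(\fA)\ \ge\ \omega^{\gamma\cdot4}\ \ge\ r_\eps(\fA)^2\ >\ r_\eps(\fA).$$
So the supremum defining $\rk(\fA)$ is not attained, and the ordinals below $\rk(\fA)$ are closed under multiplication. The infinite ordinals with the latter property are those of the form $\omega^{\omega^\alpha}$.
\end{proof}

\section{Maharam algebras of prescribed rank}\label{S:4}

The ordinal $\omega^{\omega^\alpha}$ has cofinality $\omega$ exactly when $\alpha$ is zero, a successor, or a limit of cofinality $\omega$. The converse of Theorem \ref{T:form} therefore reads as follows.

\begin{thm}\label{T:exist}
Let $\alpha$ be zero, a successor ordinal, or a limit ordinal of cofinality $\omega$. There is an atomless Maharam algebra of density at most $\max(|\alpha|,\aleph_0)$ whose rank is $\omega^{\omega^\alpha}$.
\end{thm}

We derive it from a theorem about submeasures on Cantor cubes. Let $\Lambda$ be an ordinal and $T=\{0,1\}^\Lambda$. Let $\cB$ be the algebra of subsets of $T$ which depend on finitely many coordinates. For $\xi\le\Lambda$, let $\cB_\xi$ consist of those which depend only on coordinates below $\xi$.

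\begin{defi}
Let $\cF$ be a family of finite subsets of $\Lambda$ with $\emptyset\in\cF$.
\begin{enumerate}
\item An {\em $\cF$-cylinder} is a set $\{z\in T: z\res F=u\}$, where $F\in\cF$ and $u\in\{0,1\}^F$.
\item A finite sequence of intervals $[\xi_i,\eta_i)$ with $\xi_1<\eta_1\le\xi_2<\eta_2\le\cdots\le\Lambda$ is {\em free} if every $F\in\cF$ meets at most one of them.
\item $\cF$ is {\em sparse} if every limit ordinal $\delta\le\Lambda$ has a cofinal subset $C$ such that $([\xi_{j-1},\xi_j))_{j=1}^N$ is free whenever $N\in\N$ and $\xi_0<\cdots<\xi_N$ are in $C$.
\end{enumerate}
\end{defi}

\begin{thm}\label{T:cube}
Let $\cF$ be a sparse family on an ordinal $\Lambda$. There is an exhaustive submeasure $\nu$ on $\cB$ with the following properties.
\begin{enumerate}
\item $\nu(K)\ge1$ for every $\cF$-cylinder $K$.
\item Let $\delta\le\Lambda$ and let $\rho$ be an infinite power of $\omega$. If $r_\eps(\cB_\xi)<\rho$ for all $\xi<\delta$ and $\eps>0$, then $\rk(\cB_\delta)\le\rho^\omega$.
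\end{enumerate}
\end{thm}

Large cylinders produce a large rank, as in \cite{PV}. The following families play the part which the Schreier families play there.

\begin{lem}\label{L:sparse}
For every ordinal $\beta$ there are an ordinal $\Lambda_\beta$, of cardinality at most $\max(|\beta|,\aleph_0)$, and a sparse family $\cF_\beta$ on $\Lambda_\beta$ such that the increasing enumerations of the members of $\cF_\beta$ form a tree of rank $\beta$.
\end{lem}

\begin{proof}
Put $\Lambda_0=0$ and $\Lambda_{\gamma+1}=\Lambda_\gamma+1+\Lambda_\gamma$, and take suprema at limits. Write $\tau_\gamma(\xi)=\Lambda_\gamma+1+\xi$, and define
$$\cF_\beta\ =\ \{\emptyset\}\cup\big\{\{\Lambda_\gamma\}\cup\tau_\gamma(F)\,:\,\gamma<\beta,\ F\in\cF_\gamma\big\}.$$
The statements about the cardinality and the rank follow by induction on $\beta$. We check sparseness by induction as well. Note that every nonempty member of $\cF_\beta$ lies in a single block $[\Lambda_\gamma,\Lambda_{\gamma+1})$. Let $\delta\le\Lambda_\beta$ be a limit ordinal. If $\delta=\Lambda_\gamma$ for a limit $\gamma\le\beta$, take $C=\{\Lambda_{\gamma'}:\gamma'<\gamma\}$. Otherwise, $\delta=\tau_\gamma(\delta')$ for some $\gamma<\beta$ and some limit $\delta'\le\Lambda_\gamma$. Then take $C=\tau_\gamma(C')$, where $C'\subset\delta'$ witnesses the sparseness of $\cF_\gamma$.
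\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}, assuming Theorem \ref{T:cube}]
For $\alpha=0$, take the Lebesgue measure algebra.

\noindent{\bf Case 1:} $\alpha=\gamma+1$. Put $\rho=\omega^{\omega^\gamma}$, so that $\rho^\omega=\omega^{\omega^\alpha}$. Apply Theorem \ref{T:cube} to $\Lambda=\Lambda_\rho$ and $\cF=\cF_\rho$. For nonempty $F\in\cF$, let $K_F$ be the set of those $z$ which equal $1$ at $\max F$ and $0$ on the rest of $F$. The cylinders belonging to different initial segments of a member of $\cF$ are disjoint. Hence $r_{1/2}(\cB)\ge\rho$.

Let $\delta\le\Lambda$ be least such that $r_\eps(\cB_\delta)\ge\rho$ for some $\eps>0$, and let $\fA$ be the completion of $(\cB_\delta,\nu)$. Its density is at most $|\rho|=\max(|\alpha|,\aleph_0)$. By Theorem \ref{T:cube}(2), Lemma \ref{L:basic}(4), and Theorem \ref{T:form},
$$\rho\ \le\ r_\eps(\fA)\ <\ \rk(\fA)\ \le\ \rho^\omega.$$
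The only value which Theorem \ref{T:form} allows is $\rk(\fA)=\rho^\omega$.

Let $e$ be the join of the countably many atoms of $\fA$. By Lemma \ref{L:basic}(2), every $r_\theta(e)$ is finite. By the same lemma, the atomless algebra of elements below $1\setminus e$ has a rank $\rho'\le\rho^\omega$ with $\rho'+\omega\ge\rho^\omega$. Thus $\rho'=\rho^\omega$.

\noindent{\bf Case 2:} $\alpha$ is a limit. Choose successor ordinals $\alpha_n$ increasing to $\alpha$, and algebras $(\fA_n,\nu_n)$ for them as in Case 1, with $\nu_n(1)=1$. The product $\fA=\prod_n\fA_n$, with the submeasure $\sum_n2^{-n}\nu_n(a_n)$, is an atomless Maharam algebra of density at most $|\alpha|$. Its rank is at least $\sup_n\rk(\fA_n)=\omega^{\omega^\alpha}$. Finitely many factors exhaust $\fA$ up to an element of arbitrarily small submeasure. So Lemma \ref{L:basic}(2) gives $r_\eps(\fA)<\omega^{\omega^\alpha}$ for every $\eps>0$.
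\end{proof}

The rest of the section is devoted to Theorem \ref{T:cube}, and we fix $\Lambda$ and $\cF$.

A {\em node} is a function $s\in\{0,1\}^\xi$, where $\xi=|s|\le\Lambda$ is its length. We put $[s]=\{z\in T:z\supset s\}$. If $Y\in\cB_{|s|}$, then $[s]$ is contained in $Y$ or disjoint from it, and we write $s\in Y$ or $s\notin Y$ accordingly. The {\em section} of $X\in\cB$ at $s$ is
$$X_s\ =\ \{y\in\{0,1\}^{[|s|,\Lambda)}\,:\,s\cup y\in X\}.$$

\begin{defi}
A {\em conditional submeasure} $\varphi$ assigns to each node $s$ a submeasure $\varphi(\,\cdot\mid s)$ on $\cB$, in such a way that $\varphi(X\mid s)$ depends only on $|s|$ and $X_s$. It is {\em $c$-large} if $\varphi(K\mid s)\ge c$ for every node $s$ and every $\cF$-cylinder $K$ which meets $[s]$.
\end{defi}

We will often use that $X\cap[s]\subset X'$ implies $\varphi(X\mid s)\le\varphi(X'\mid s)$. Since $T$ is an $\cF$-cylinder, a $c$-large $\varphi$ has $\varphi(X\mid s)\ge c$ whenever $[s]\subset X$. For $X\in\cB$, $\eta\le\Lambda$, and $b\ge0$, we put
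$$S_\eta(X,b)\ =\ S^\varphi_\eta(X,b)\ =\ \{z\in T\,:\,\varphi(X\mid z\res\eta)\le b\}.$$
This set depends only on those coordinates below $\eta$ on which $X$ depends. In particular, it belongs to $\cB_\eta$.

\begin{defi}
Let $\varphi$ be a conditional submeasure, $X\in\cB$, and let $s$ be a node.
\begin{enumerate}
\item Let $|s|\le\eta\le\Lambda$. An {\em $\eta$-split of $X$ at $s$} is a pair $(Y,b)\in\cB_\eta\times[0,\infty)$ such that $\varphi(X\mid t)\le b$ for all nodes $t\supset s$ of length $\eta$ with $t\notin Y$. Its {\em cost} is $\varphi(Y\mid s)+b$. The least cost of such a split is denoted by $\varphi^\eta(X\mid s)$.
\item For $\lambda\ge1$, we call $\varphi$ {\em $\lambda$-splitting} if $\varphi^\eta(X\mid s)\le\lambda\varphi(X\mid s)$ for all $X$, $s$, and $\eta$.
\item The set $X$ is {\em $(n,b)$-avoidable at $s$} if there is a free sequence of $n$ intervals $[\xi_i,\eta_i)\subset[|s|,\Lambda)$ such that
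$$\varphi\big(S_{\eta_i}(X,b)\mid t\big)\ >\ 1\quad\text{for all $i$ and all nodes $t\supset s$ of length $\xi_i$.}$$
\end{enumerate}
\end{defi}

The least cost in (1) exists. Indeed, without raising the cost, we may take $Y=T\setminus S_\eta(X,b)$, and take $b$ to be $0$ or one of the finitely many values $\varphi(X\mid t)$ with $|t|=\eta$. If $(Y,b)$ and $(Y',b')$ are splits of $X$ and $X'$, then $(Y\cup Y',b+b')$ is a split of every $Z$ with $Z\cap[s]\subset X\cup X'$. Hence
\begin{equation}\label{E:sub}
\varphi^\eta(Z\mid s)\ \le\ \varphi^\eta(X\mid s)+\varphi^\eta(X'\mid s)\quad\text{if }Z\cap[s]\subset X\cup X'.
\end{equation}
Every set is $(0,b)$-avoidable. Avoidability at $s$ depends only on $|s|$ and $X_s$, and it persists if we decrease $n$ or increase $b$.

One may think of choosing a point of $T$ coordinate by coordinate, while trying to stay out of $X$. An $(n,b)$-avoidable set offers $n$ opportunities to bring its conditional submeasure down to $b$. The next proposition makes such sets small without making the cylinders small. To use the opportunities offered by several sets one after another, we need the selection lemma of Roberts \cite{Roberts}.

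\begin{lem}[The selection lemma]\label{L:select}
Suppose we are given $m$ sequences, each consisting of at least $mh$ successive intervals of ordinals. Then we can select $h$ intervals from each sequence so that the $mh$ selected intervals are pairwise disjoint.
\end{lem}

\begin{proof}
Take a sequence whose $h$th interval has the least right endpoint, and select its first $h$ intervals. Delete the first $h$ intervals of each other sequence. The remaining intervals of those sequences lie to the right of the selected ones, and we continue by induction on $m$.
\end{proof}

\begin{prop}\label{P:step}
Let $\eps,\theta\in(0,1]$ and $c\in\N$. There are $N\in\N$, $W>0$, and $\lambda>1$ with the following property. For every $\lambda$-splitting and $2c$-large conditional submeasure $\varphi$, there is a conditional submeasure $\psi\le\min(\varphi,W)$ such that
\begin{enumerate}
\item $\psi(X\mid s)\le\eps$ whenever $X$ is $(N,\theta\eps)$-avoidable at $s$ with respect to $\varphi$;
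\item $\psi$ is $(1+\theta)^2$-splitting;
\item $\psi$ is $c$-large.
\end{enumerate}
\end{prop}

\begin{proof}
Put $q=1+\theta$, $M=\lceil c/\eps\rceil$, and $h=2c+1$. Choose $d\in\N$ so large that the weights $w_g=\eps q^{d-g}$, $0\le g\le d$, satisfy
\begin{equation}\label{E:d}
w_g<c\quad\Longrightarrow\quad 2^g-1\ge Mh.
\end{equation}
Let $N=2^d-1$ and $W=w_0$, and choose $\lambda\in(1,q]$ with $\lambda^{2Mh+1}\le2$.

Let $\varphi$ be given. Throughout the proof, avoidability and the sets $S_\eta(X,b)$ refer to $\varphi$. For $0\le g\le d$, say that $X$ has {\em grade $g$ at $s$} if it is $(2^g-1,\theta w_g)$-avoidable at $s$. Define
$$\psi(X\mid s)\ =\ \inf\Big\{\varphi(R\mid s)+\sum_{j=1}^m w_{g_j}\Big\},$$
where the infimum is over all covers $X\cap[s]\subset R\cup X_1\cup\cdots\cup X_m$ by sets in $\cB$ such that $m\ge0$ and $X_j$ has grade $g_j$ at $s$. All these conditions depend only on sections at $s$, so $\psi$ is a conditional submeasure. Clearly $\psi\le\varphi$ and (1) holds. Since every set has grade $0$, we also have $\psi\le W$.

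\medskip
\noindent{\bf Step 1:} $\psi$ is $q^2$-splitting. Fix $s$ and $\eta\ge|s|$. Since $\psi\le\varphi$, we have $\psi^\eta(R\mid s)\le\varphi^\eta(R\mid s)\le q\varphi(R\mid s)$ for every $R$. By \eqref{E:sub} for $\psi$, it remains to show that $\psi^\eta(X\mid s)\le q^2w_g$ if $X$ has grade $g$ at $s$.

For $g=0$, use the split $(\emptyset,w_0)$. Let $g\ge1$, and consider $2^g-1$ intervals which witness the grade of $X$. All but at most one of them lie in $[|s|,\eta)$ or in $[\eta,\Lambda)$. So one of the following cases occurs.

\noindent{\bf Case 1:} at least $2^{g-1}-1$ of them lie in $[\eta,\Lambda)$. Then $X$ has grade $g-1$ at every node $t\supset s$ of length $\eta$. Thus $(\emptyset,w_{g-1})$ is a split for $\psi$, and its cost is $qw_g$.

\noindent{\bf Case 2:} at least $2^{g-1}-1$ of them lie in $[|s|,\eta)$. Put
$$b\ =\ \theta w_{g-1}\ =\ q\theta w_g\quad\text{and}\quad Y\ =\ T\setminus S_\eta(X,b).$$
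Let $[\xi',\eta')$ be one of these intervals, and let $t$ be a node of length $\eta'$ with $\varphi(X\mid t)\le\theta w_g$. Since $\varphi$ is $q$-splitting, $X$ has an $\eta$-split $(Y',b')$ at $t$, with respect to $\varphi$, of cost at most $b$. From $b'\le b$ we get $Y\cap[t]\subset Y'$, and hence $\varphi(Y\mid t)\le b$. This shows that
$$S_{\eta'}(X,\theta w_g)\ \subset\ S_{\eta'}(Y,\theta w_{g-1}).$$
Therefore $Y$ has grade $g-1$ at $s$. As $\psi\le\varphi$, the pair $(Y,b)$ is a split of $X$ for $\psi$. Its cost is at most $w_{g-1}+\theta w_{g-1}=q^2w_g$.

\medskip
\noindent{\bf Step 2:} $\psi$ is $c$-large. Let $K$ be a cylinder on $F\in\cF$ which meets $[s]$. Suppose that
$$K\cap[s]\ \subset\ R\cup X_1\cup\cdots\cup X_m\quad\text{and}\quad\varphi(R\mid s)+\sum_{j=1}^m w_{g_j}\ <\ c,$$
where $X_j$ has grade $g_j$ at $s$. All weights are at least $\eps$, so $m\le M$. By \eqref{E:d} and Lemma \ref{L:select}, we can select for each $j$ exactly $h$ of the intervals witnessing the grade of $X_j$, so that all selected intervals are pairwise disjoint. List their endpoints, together with $|s|$ and $\Lambda$, as
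$$|s|\ =\ \zeta_0\ <\ \zeta_1\ <\ \cdots\ <\ \zeta_n\ =\ \Lambda.$$
Then $n\le2Mh+1$, so $\lambda^n\le2$. Each selected interval has the form $[\zeta_{i-1},\zeta_i)$.

We construct nodes $s=t_0\subset\cdots\subset t_n$, with $|t_i|=\zeta_i$ and $[t_i]\cap K\ne\emptyset$, and sets $R=R_0\subset\cdots\subset R_n$. The set $R_i$ will be the union of $R$ and some of the $X_j$, whose indices we call {\em absorbed}. The numbers $u_i=\lambda^{-i}\varphi(R_i\mid t_i)$ will satisfy
\begin{equation}\label{E:pot}
u_i\ \le\ \varphi(R\mid s)+\sum_{j\text{ absorbed by stage }i}w_{g_j}\ <\ c.
\end{equation}
At stage $i\ge1$, choose a $\zeta_i$-split $(Y,b)$ of $R_{i-1}$ at $t_{i-1}$, with respect to $\varphi$, of least cost. Writing $y_i=\varphi(Y\mid t_{i-1})$, we have
\begin{equation}\label{E:cost}
y_i+b\ \le\ \lambda^iu_{i-1}\ <\ 2c.
\end{equation}

Suppose first that $[\zeta_{i-1},\zeta_i)$ was selected for an index $j$ which is not yet absorbed, that it misses $F$, and that $y_i\le1$. Since
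$$\varphi\big(S_{\zeta_i}(X_j,\theta w_{g_j})\mid t_{i-1}\big)\ >\ 1\ \ge\ y_i,$$
there is a node $t_i\supset t_{i-1}$ of length $\zeta_i$ with $t_i\notin Y$ and $\varphi(X_j\mid t_i)\le\theta w_{g_j}$. The set $[t_i]$ meets $K$, because the interval misses $F$. We absorb $j$ and put $R_i=R_{i-1}\cup X_j$. Then $\varphi(R_i\mid t_i)\le b+\theta w_{g_j}$, so $u_i\le u_{i-1}+w_{g_j}$.

In all other cases, put $R_i=R_{i-1}$. By \eqref{E:cost}, $y_i<2c\le\varphi(K\mid t_{i-1})$. So there is a point in $(K\cap[t_{i-1}])\setminus Y$, and we let $t_i$ be its restriction to $\zeta_i$. Then $\varphi(R_i\mid t_i)\le b$, and \eqref{E:cost} gives $u_i\le u_{i-1}-y_i/2$.

In either case \eqref{E:pot} is preserved. At each stage with $y_i>1$, the nonnegative sequence $(u_i)$ drops by at least $1/2$. Its initial value and all its increases add up to less than $c$. So there are fewer than $2c$ such stages. On the other hand, by freeness, at least $h-1=2c$ of the intervals selected for any given $j$ miss $F$. Hence every $j$ is absorbed.

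The last node $t_n$ is a point of $K\cap[s]$, so it lies in $R\cup X_1\cup\cdots\cup X_m=R_n$. Since $[t_n]=\{t_n\}$ and $\varphi$ is $2c$-large, $\varphi(R_n\mid t_n)\ge2c$. But $\varphi(R_n\mid t_n)=\lambda^nu_n<2c$. This contradiction proves (3).
\end{proof}

The splitting inequality also shows that, in a long disjoint sequence, some term offers an opportunity of the kind required for avoidability.

\begin{lem}[The disjointness lemma]\label{L:disj}
Let $b>0$, let $L>2/b$ be an integer, and let $\varphi$ be $(2L+3)$-large and $\lambda$-splitting, where $\lambda^{L+1}\le2$. Let $s$ be a node and $|s|\le\eta_1\le\cdots\le\eta_{L+1}\le\Lambda$. Suppose that $E_1,\ldots,E_{L+1}\in\cB$ are disjoint, and that $E_i\in\cB_{\eta_{i+1}}$ for $i\le L$. Then
$$\varphi\big(S_{\eta_i}(E_i,b)\mid s\big)\ >\ 1\quad\text{for some }i\le L+1.$$
\end{lem}

\begin{proof}
Suppose not, and put
$$U\ =\ \bigcup_{i=1}^LE_i\quad\text{and}\quad D\ =\ \bigcup_{i=1}^LS_{\eta_i}(E_i,b).$$
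Then $\varphi(D\mid s)\le L$. The set $U$ belongs to $\cB_{\eta_{L+1}}$ and is disjoint from $E_{L+1}$. Hence $U\subset S_{\eta_{L+1}}(E_{L+1},b)$, and $\varphi(U\mid s)\le1$.

We choose nodes $s=t_0\subset t_1\subset\cdots\subset t_{L+1}$, with $|t_i|=\eta_i$ for $i\ge1$, such that $\varphi(U\mid t_i)\le\lambda^i$ and $\varphi(D\mid t_i)\le\lambda^iL$. Given $t_i$, let $(Y_i,b_i)$ and $(Y_i',b_i')$ be $\eta_{i+1}$-splits of least cost of $U$ and of $D$ at $t_i$. Then
$$\varphi(Y_i\cup Y'_i\mid t_i)\ \le\ \lambda^{i+1}(L+1)\ <\ 2L+3.$$
So there is a node $t_{i+1}\supset t_i$ of length $\eta_{i+1}$ outside $Y_i\cup Y_i'$. It satisfies the required bounds, and moreover
\begin{equation}\label{E:drop}
\varphi(U\mid t_{i+1})\ \le\ b_i\ \le\ \lambda\varphi(U\mid t_i)-\varphi(Y_i\mid t_i).
\end{equation}

Let $1\le i\le L$. Since $\varphi(D\mid t_i)\le2L$, the set $[t_i]$ is not contained in $D$. Thus $t_i\notin S_{\eta_i}(E_i,b)$, which means that $\varphi(E_i\mid t_i)>b$. Every node $t\in E_i$ of length $\eta_{i+1}$ has $[t]\subset U$, and so $\varphi(U\mid t)>2\ge b_i$. Therefore $E_i\cap[t_i]\subset Y_i$, and $\varphi(Y_i\mid t_i)>b$.

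By \eqref{E:drop}, the numbers $u_i=\lambda^{-i}\varphi(U\mid t_i)$ satisfy $u_{i+1}\le u_i-b/2$ for $1\le i\le L$. Since $u_1\le1$, we get $u_{L+1}\le1-Lb/2<0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cube}]
We first define $\nu$, and then prove exhaustivity and (2) together.

\medskip
\noindent{\bf Step 1:} the definition of $\nu$. Put $c_1=\theta_1=1$. Given $c_k$ and $\theta_k$, let $N_k$, $W_k$, and $\lambda_k$ be provided by Proposition \ref{P:step} for $(\eps,\theta,c)=(2^{-k},\theta_k,c_k)$. Put $b_k=2^{-k-1}\theta_k$, and choose an integer $L_k>2/b_k$. Then choose $c_{k+1}\in\N$ and $\theta_{k+1}\in(0,1]$ with
\begin{equation}\label{E:par}
c_{k+1}\ \ge\ \max(2c_k,2L_k+3),\qquad(1+\theta_{k+1})^2\ \le\ \min\big(\lambda_k,2^{1/(L_k+1)}\big).
\end{equation}

For $p\in\N$, let $\varphi_{p,p}(X\mid s)$ be $c_p$ if $X$ meets $[s]$, and $0$ otherwise. This conditional submeasure is $c_p$-large, and splits with $Y=\emptyset$ show that it is $1$-splitting. For $k=p-1,\ldots,1$, obtain $\varphi_{k,p}$ from $\varphi_{k+1,p}$ by Proposition \ref{P:step}. This is possible by \eqref{E:par}, and $\varphi_{k,p}$ is $c_k$-large, $(1+\theta_k)^2$-splitting, and bounded by $W_k$. Fix a nonprincipal ultrafilter $\cU$ on $\N$, and put
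$$\varphi_k(X\mid s)\ =\ \lim_{p\to\cU}\varphi_{k,p}(X\mid s),\qquad\nu(X)\ =\ \varphi_1(X\mid\emptyset).$$

Each $\varphi_k$ is a $c_k$-large conditional submeasure, and $\varphi_k\le\varphi_{k+1}$. In particular, (1) holds. Moreover, $\varphi_k$ is $(1+\theta_k)^2$-splitting. Indeed, for fixed $X$, $s$, and $\eta$, we can choose splits $(Y_p,b'_p)$ of least cost for $\varphi_{k,p}$ in which $Y_p$ depends only on the coordinates on which $X$ depends. Then $Y_p$ equals a fixed set $Y$ for $\cU$-almost all $p$, and $(Y,\lim_\cU b'_p)$ is a split for $\varphi_k$ of the required cost. By \eqref{E:par}, Lemma \ref{L:disj} applies to $\varphi_{k+1}$, $b_k$, and $L_k$.

We also have
\begin{equation}\label{E:small}
\nu(X)\le2^{-k}\quad\text{if $X$ is $(N_k,b_k)$-avoidable at $\emptyset$ with respect to $\varphi_{k+1}$.}
\end{equation}
To see this, let $[\xi,\eta)$ be one of the witnessing intervals, and let $S=S_\eta^{\varphi_{k+1}}(X,b_k)$. The sets $X$ and $S$ have only finitely many sections at nodes of a given length. So for $\cU$-almost all $p$ we have $S\subset S_\eta^{\varphi_{k+1,p}}(X,2b_k)$, and $\varphi_{k+1,p}(S\mid t)>1$ for all $t$ of length $\xi$. Hence, for $\cU$-almost all $p$, the set $X$ is $(N_k,2^{-k}\theta_k)$-avoidable with respect to $\varphi_{k+1,p}$, and $\varphi_{k,p}(X\mid\emptyset)\le2^{-k}$. This proves \eqref{E:small}.

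\medskip
\noindent{\bf Step 2:} we show by transfinite induction on $\delta\le\Lambda$ that $\nu$ is exhaustive on $\cB_\delta$ and that (2) holds for $\delta$. The case $\delta=0$ is trivial. Let $\delta>0$, and let $\rho$ be any infinite power of $\omega$ with $r_\eps(\cB_\xi)<\rho$ for all $\xi<\delta$ and $\eps>0$. Such ordinals exist by the inductive hypothesis.

\noindent{\bf Case 1:} $\delta=\xi+1$. For $X\in\cB_\delta$ and $i=0,1$, let $X^i\in\cB_\xi$ be the set of points which lie in $X$ after their coordinate $\xi$ is set to $i$. The maps $X\mapsto X^i$ are Boolean homomorphisms, and $\nu(X)\le\nu(X^0)+\nu(X^1)$. To a disjoint sequence in $\cB_\delta$ with union $U$, assign $r_\eps(T\setminus U^0)\oplus r_\eps(T\setminus U^1)$, computed in $\cB_\xi$. This ordinal drops when a set of submeasure greater than $2\eps$ is appended. So $\nu$ is exhaustive on $\cB_\delta$, and $r_{2\eps}(\cB_\delta)<\rho$.

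\noindent{\bf Case 2:} $\delta$ is a limit. Let $C\subset\delta$ witness that $\cF$ is sparse, so that $\cB_\delta=\bigcup_{\xi\in C}\cB_\xi$. Fix $k$, and write $\varphi$, $N$, $b$, $L$ for $\varphi_{k+1}$, $N_k$, $b_k$, $L_k$. For $E\in\cB_\delta$ and $\xi<\eta$ in $C$, put
$$B(E,\xi,\eta)\ =\ \big\{z\in T\,:\,\varphi\big(S_\eta(E,b)\mid z\res\xi\big)\le1\big\}\ \in\ \cB_\xi.$$
Call $E$ $(\xi,\eta)$-bad if $\nu(B(E,\xi,\eta))>2^{-k}/N$. We verify the hypotheses of Lemma \ref{L:count} with $\eps=2^{1-k}$.

For (a), let $\xi_0<\cdots<\xi_N$ be in $C$, and put
$$B_j\ =\ B(E,\xi_{j-1},\xi_j),\qquad E'\ =\ E\setminus(B_1\cup\cdots\cup B_N).$$
Let $t$ be a node of length $\xi_{j-1}$. If $t\in B_j$, then $[t]$ misses $E'$, and so $[t]\subset S_{\xi_j}(E',b)$. If $t\notin B_j$, we use the inclusion $S_{\xi_j}(E,b)\subset S_{\xi_j}(E',b)$. In both cases, $\varphi(S_{\xi_j}(E',b)\mid t)>1$. The intervals $[\xi_{j-1},\xi_j)$ form a free sequence, so $E'$ is $(N,b)$-avoidable at $\emptyset$. By \eqref{E:small},
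$$\nu(E)\ \le\ 2^{-k}+\sum_{j=1}^N\nu(B_j),$$
which gives (a).

For (b), let $((E_i,\eta_i))_{i=1}^n\in\cH_\xi$. The sets $B(E_i,\xi,\eta_i)$ belong to $\cB_\xi$ and have submeasure greater than $2^{-k}/N$. No point $z$ lies in $L+1$ of them, by Lemma \ref{L:disj} applied to the corresponding subsequence and to $s=z\res\xi$. So Lemma \ref{L:basic}(3), applied to $\cB_\xi$, shows that $\cH_\xi$ is well-founded. It also shows that its rank is at most a natural sum of $L$ ordinals below $\rho$, and hence is below $\rho$.

By Lemma \ref{L:count}, the tree defining $r_{2^{1-k}}(\cB_\delta)$ is well-founded and has rank less than $\rho^{N_k}$. As $k$ was arbitrary, $\nu$ is exhaustive on $\cB_\delta$ and $\rk(\cB_\delta)\le\rho^\omega$.
\end{proof}

Theorems \ref{T:form} and \ref{T:exist} together give the classification at every density.

\begin{cor}\label{C:main}
Let $\kappa$ be an infinite cardinal. The exhaustivity ranks of the infinite Maharam algebras of density at most $\kappa$ are exactly the ordinals $\omega^{\omega^\alpha}<\kappa^+$ of cofinality $\omega$. Consequently, no Maharam algebra of density at most $\kappa$ contains all the others as complete subalgebras.
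\end{cor}

\begin{proof}
Such an algebra is the completion of a subalgebra of cardinality at most $\kappa$. A well-founded tree of cardinality at most $\kappa$ has rank below $\kappa^+$. So the algebra has rank below $\kappa^+$, by Lemma \ref{L:basic}(4). The first statement now follows from the two theorems. For the second, note that these ranks are unbounded in $\kappa^+$, and that passing to a complete subalgebra does not increase the rank.
\end{proof}

\section{Application: the rank of Talagrand's algebra}\label{S:5}

By Fremlin's estimates and Theorem \ref{T:form}, the rank of Talagrand's algebra is either $\omega^\omega$ or $\omega^{\omega^2}$. The counting lemma decides between the two. We recall the construction of \cite{Talagrand}, taking the limit pointwise as in \cite[\S 394]{Fremlin3}.

Let $\Omega=\prod_{n\ge1}\{1,\ldots,2^n\}$. Let $\cA_n$ be the finite algebra of sets depending on the first $n$ coordinates, and let $\cA=\bigcup_n\cA_n$. We write $[X]_n$ for the smallest member of $\cA_n$ containing $X$. For an atom $A$ of $\cA_n$, the map $\pi_A:\Omega\to A$ replaces the first $n$ coordinates of a point by those of $A$. We say that a set {\em ignores} $[1,n]$ if it does not depend on the first $n$ coordinates.

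Let $(N_k)$ be Talagrand's rapidly increasing sequence of integers. For $I\subset\N$ with $1\le|I|\le N_k$, put
$$w_k(I)\ =\ 2^{-k}\big(N_k/|I|\big)^{1/(k+5)^3}.$$
A class $\cC$ of triples $(X,I,w)$ defines a submeasure on $\cA$: its value at $E$ is the infimum of $\sum w$ over the finite subfamilies of $\cC$ whose sets $X$ cover $E$. Given a submeasure $\phi$, a set $X\in\cA$ is {\em $(I,\phi)$-thin} if, for all consecutive $m<n$ in $I$ and every atom $A$ of $\cA_m$, there is an $H\in\cA_n$ with $H\subset A\setminus X$ and $\phi(\pi_A^{-1}H)>1$. (Writing $\ge1$ here would make no difference below.)

The classes $\cC_{k,p}$ and their submeasures $\mu_{k,p}$ are defined by downward recursion on $k\le p$. The class $\cC_{p,p}$ consists of all triples
$$\big(\{z\,:\,z_n\ne y_n\text{ for all }n\in I\},\ I,\ w_l(I)\big),\qquad y\in\Omega,\quad l\in\N,\quad 1\le|I|\le N_l.$$
For $k<p$, the class $\cC_{k,p}$ consists of $\cC_{k+1,p}$ and all triples $(X,I,w_k(I))$ in which $1\le|I|\le N_k$ and $X$ is $(I,\mu_{k+1,p})$-thin. Finally, $\mu_k=\lim_{p\to\cU}\mu_{k,p}$ for a nonprincipal ultrafilter $\cU$, and $\mu=\mu_1$. Note that $\mu\le\mu_k$ for all $k$. Talagrand proved that
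\begin{equation}\label{E:Tal}
\mu_{k,p}(\Omega)\ \ge\ 8\quad\text{for all }k\le p,
\end{equation}
and that $\mu$ is exhaustive but not uniformly exhaustive. {\em Talagrand's algebra} is the completion of $(\cA,\mu)$.

The following two properties of a triple $(X,I,w)\in\cC_{k,p}$ can be read off from the definitions.
\begin{enumerate}
\item[(i)] If at least half of $I$ lies in $[1,n]$, then $([X]_n,I\cap[1,n],w')\in\cC_{k,p}$ for some $w'\le\sqrt2\,w$.
\item[(ii)] If at least half of $I$ lies outside $[1,n]$ and $A$ is an atom of $\cA_n$, then there is a triple $(X',I\setminus[1,n],w')\in\cC_{k,p}$ such that $X'\supset\pi_A^{-1}X$, $X'$ ignores $[1,n]$, and $w'\le\sqrt2\,w$.
\end{enumerate}
We need a finite form of the covering argument by which Talagrand proves exhaustivity. Its point is that the length $L$ depends only on the desired precision.

\begin{lem}\label{L:cover}
Let $m<n_1<\cdots<n_{L+1}$. For $1\le i\le L$, let $G_i\in\cA_{n_{i+1}}$ ignore $[1,m]$, and suppose that $U=\bigcup_{i=1}^LG_i$ has $\mu_k(U)\le1$. Then there are $i\le L$ and $H\in\cA_{n_i}$ such that $H$ ignores $[1,m]$,
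$$\mu_k(H)\ \ge\ 4,\quad\text{and}\quad\mu_k(G_i\cap H)\ \le\ 4/L.$$
\end{lem}

\begin{proof}
There are only finitely many candidates $(i,H)$. So it suffices to prove the conclusion for each $\phi=\mu_{k,p}$ with $\phi(U)<2$.

Cover $U$ by triples from $\cC_{k,p}$ of total weight less than $2$. By (i) and \eqref{E:Tal}, some atom $A$ of $\cA_m$ misses all those triples for which at least half of $I$ lies in $[1,m]$. The other triples cover $U\cap A$, and $U=\pi_A^{-1}(U\cap A)$. By (ii), we obtain a new cover of $U$, of total weight less than $2\sqrt2$, whose sets ignore $[1,m]$.

Define the {\em index} of a triple in the new cover as the least $i\le L+1$ such that at least half of $I$ lies in $[1,n_i]$, and as $\infty$ if there is no such $i$. Let $D_i$ be the union of the sets $[X]_{n_i}$ over the triples of index $i$. These sets ignore $[1,m]$, and (i) gives $\sum_{i=1}^{L+1}\phi(D_i)\le4$.

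We have $G_i\subset D_1\cup\cdots\cup D_{i+1}$. Otherwise, some atom of $\cA_{n_{i+1}}$ inside $G_i$ would be covered by triples of index greater than $i+1$. Then (ii) would give $\phi(\Omega)\le4$, contrary to \eqref{E:Tal}. Now choose $i\le L$ with $\phi(D_{i+1})\le4/L$, and put $H=\Omega\setminus(D_1\cup\cdots\cup D_i)$. Then $\phi(H)\ge8-4$ and $G_i\cap H\subset D_{i+1}$.
\end{proof}

\begin{thm}\label{T:Tal}
The exhaustivity rank of Talagrand's algebra is $\omega^\omega$.
\end{thm}

\begin{proof}
Since $\mu$ is not uniformly exhaustive, some $r_\eps(\cA)$ is infinite. By Lemma \ref{L:basic}(4) and Theorem \ref{T:form}, the rank is at least $\omega^\omega$.

For the upper bound, fix $k$, and put $N=N_k-1$. Let $a_m$ be the number of atoms of $\cA_m$, and let $e_m=2^{-k}/(Na_m)$. For $m<n$, $E\in\cA$, and an atom $A$ of $\cA_m$, call $H\in\cA_n$ a {\em witness for $(E,A,n)$} if $H$ ignores $[1,m]$,
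$$\mu_{k+1}(H)\ >\ 1,\quad\text{and}\quad\mu_{k+1}(H\cap\pi_A^{-1}E)\ \le\ e_m.$$
Call $E$ $(m,n)$-bad if there is an atom $A$ of $\cA_m$ such that $(E,A,n)$ has no witness. We verify the hypotheses of Lemma \ref{L:count} with $C=\N$, $\eps=2^{1-k}$, and $\rho=\omega$.

For (a), let $I=\{m_0<\cdots<m_N\}$, and suppose that $E$ is not $(m_{j-1},m_j)$-bad for any $j$. For each $j$ and each atom $A$ of $\cA_{m_{j-1}}$, choose a witness $H$ for $(E,A,m_j)$, and remove $A\cap H$ from $E$. Since $E\cap A\cap H\subset H\cap\pi_A^{-1}E$, the whole removed part has $\mu$-submeasure at most $2^{-k}$. Since $\pi_A^{-1}(A\cap H)=H$, the remaining part is $(I,\mu_{k+1,p})$-thin for $\cU$-almost all $p$. So it has $\mu$-submeasure at most $w_k(I)=2^{-k}$. Thus $\mu(E)\le2^{1-k}$.

For (b), fix $m$ and an integer $L\ge4/e_m$. Suppose that $\cH_m$ contains a sequence of length greater than $La_m$. Then there are an atom $A$ of $\cA_m$ and a subsequence $((E_i,n_i))_{i=1}^{L+1}$ such that no $(E_i,A,n_i)$ has a witness. The sets $G_i=\pi_A^{-1}E_i$ are disjoint and ignore $[1,m]$, and $G_i\in\cA_{n_{i+1}}$ for $i\le L$. Let $U=\bigcup_{i=1}^LG_i$. If $\mu_{k+1}(U)>1$, then $U$ is a witness for $(E_{L+1},A,n_{L+1})$. Otherwise, Lemma \ref{L:cover} provides a witness for some $(E_i,A,n_i)$ with $i\le L$. Both cases are contradictory, so $\cH_m$ has finite rank.

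Lemma \ref{L:count} now gives $r_{2^{1-k}}(\cA)<\omega^{N_k}$ for every $k$. By Lemma \ref{L:basic}(4), the rank of the completion is at most $\omega^\omega$.
\end{proof}

\end{document}
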